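\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\title{The abelianization of the level $L$ mapping class group in genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\A{\mathbb{A}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cQ{\mathcal{Q}}
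\newcommand\cF{\mathcal{F}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fh{\mathfrak{h}}
\newcommand\SpLie{\mathfrak{sp}}
\newcommand\Torelli{\mathcal{I}}
\newcommand\Step[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}
\maketitle

\begin{abstract}
We determine the abelianization of the level $L$ subgroup of the genus $2$ mapping class group for every odd $L$. For even $L$, we determine it up to $2$- and $3$-torsion.
\end{abstract}

\section{Introduction}

Write $\Mod_{g,n}$ for the mapping class group of a compact oriented surface $\Sigma_{g,n}$ of genus $g$ with $n\in\{0,1\}$ boundary components; we omit $n$ when it is $0$. The {\em Torelli group} $\Torelli_{g,n}$ and the {\em level $L$ subgroup} $\Mod_{g,n}(L)$ are the kernels of its actions on first homology with coefficients in $\Z$ and in $\Z/L$. They are related to the principal congruence subgroup $\Sp_{2g}(\Z,L)$ by the exact sequence
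$$1\longrightarrow \Torelli_{g,n}\longrightarrow \Mod_{g,n}(L)\longrightarrow \Sp_{2g}(\Z,L)\longrightarrow 1.$$

For $g\geq 3$, the abelianization of $\Mod_{g,n}(L)$ is finite by work of Hain \cite{Hain}. Putman \cite{PutmanAbel} and Sato \cite{Sato} computed it for $L$ odd (see also Perron \cite{Perron}). Sato also treated $L=2$, and Putman \cite{PutmanPicard} treated $4\nmid L$ for $g\geq5$. These computations rest on Johnson's description of $\HH_1(\Torelli_{g,n};\Z)$, which fails in genus $2$: Mess \cite{Mess} showed that $\Torelli_2$ is free of infinite rank. McCarthy \cite{McCarthy} proved that $\Mod_2(L)$ has infinite abelianization when $\gcd(L,6)>1$, and Kordek--Margalit \cite{KM} computed the abelianization of $\Mod_2(4)$ up to $2$-torsion. The problem of computing $\HH_1(\Mod_{2,n}(L);\Z)$ is raised in \cite{PutmanAbel}.

Our main theorem solves this problem for odd $L$, and thus extends the computation of \cite{PutmanAbel} to genus $2$. It is proven in \S\ref{section:main}.

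\begin{theorem}[{Integral $\HH_1$ at odd level}]\label{theorem:odd}
For $L$ odd, we have
$$\HH_1(\Mod_2(L);\Z)\cong\begin{cases}
(\Z/L)^{23}\oplus\Z/10L & \text{if $3\nmid L$},\\
\Z^{24}\oplus(\Z/\tfrac L3)^{24} & \text{if $3\mid L$ and $9\nmid L$},\\
\Z^{24}\oplus(\Z/L)^{10}\oplus(\Z/\tfrac L3)^{14}\oplus\Z/3 & \text{if $9\mid L$}.
\end{cases}$$
Moreover, $\HH_1(\Mod_{2,1}(L);\Z)\cong\HH_1(\Mod_2(L);\Z)\oplus(\Z/L)^4$.
\end{theorem}

At even level we obtain the answer at all primes other than $2$ and $3$.

\begin{theorem}[{$\HH_1$ at even level}]\label{theorem:even}
Let $L$ be even, let $L_0$ be its largest divisor prime to $6$, and let $n\in\{0,1\}$. Then
$$\HH_1(\Mod_{2,n}(L);\Z[1/6])\cong\Z[1/6]^b\oplus(\Z/L_0)^{49+4n},$$
where $b$ is $9$, $54$, $108$, or $153$ according as $\gcd(L,12)$ is $2$, $4$, $6$, or $12$.
\end{theorem}

\begin{remark}
We do not determine the $2$- and $3$-torsion for general even $L$.
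\end{remark}

Here is where the terms in Theorem \ref{theorem:odd} come from. The group $\Sp_4(\Z,L)$ contributes $(\Z/L)^{10}$, and the abelianization of $\Mod_2$ is $\Z/10$. The rest comes from the $5$-dimensional Jones representation of $\Mod_2$, which depends on a parameter $q$. Its derivative at $q=1$ takes values in a lattice of rank $14$; Kasahara \cite{Kasahara} showed that on $\Torelli_2$ this derivative is rationally the second Johnson homomorphism. Its derivative at a primitive cube root of unity gives $\Z^{24}$. The last summand $\Z/3$ comes from a truncation of the Kac--Moody cocycle in characteristic $3$. These quotients are constructed in \S\ref{section:jones}.

To show that there is nothing else, we need relations among separating twists. At primes not dividing $L$, the lantern relation is enough (\S\ref{section:lantern}). At the other primes we use relations that come from tori in the locus of bielliptic curves. We derive them in \S\ref{section:bielliptic} and solve them in \S\ref{section:admissible}.

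\section{The Torelli group}\label{section:torelli}

Set $\Mod=\Mod_2$, $\Gamma(L)=\Sp_4(\Z,L)$, $H=\HH_1(\Sigma_2;\Z)$, and $\Ab(L)=\HH_1(\Mod(L);\Z)$. We work one prime $\ell$ at a time. A {\em character} is a homomorphism to $\A=\Q_\ell/\Z_\ell$, and we regard $\F_\ell$ as a subgroup of $\A$. The following facts can be found in \cite{FM}. The standard generators $\sigma_1,\dots,\sigma_5$ of the braid group $B_6$ map to Dehn twists generating $\Mod$. The element $T=(\sigma_1\sigma_2)^6$ is a separating twist, and it maps to $2\in\Ab(1)=\Z/10$. The action on the six Weierstrass points identifies $\Sp_4(\F_2)$ with the symmetric group $\fS_6$.

\begin{definition}
A {\em splitting} of $H$ or $H/L$ is a rank $2$ summand $U$ on which the intersection form is unimodular. Let $\cS(L)$ be the set of splittings of $H/L$. A function on splittings has {\em level $m$} if it depends only on their reduction modulo $m$.
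\end{definition}

A splitting $U$ of $H$ determines a divisor $\cH_U=\cH_{U^\perp}$ in the Siegel space $\fh_2$, parametrizing products of elliptic curves.

\begin{theorem}[{Mess, \cite{Mess}}]\label{theorem:mess}
Distinct divisors $\cH_U$ are disjoint, and the complement of their union is the quotient of Teichm\"uller space by $\Torelli_2$. The group $\Torelli_2$ is freely generated by separating twists, one for each pair $\{U,U^\perp\}$, and these are meridians of the $\cH_U$.
\end{theorem}

The class $s_U=s_{U^\perp}\in\Ab(L)$ of a separating twist depends only on $U\in\cS(L)$. Letting $K(L)$ be the span of the $s_U$, we have an exact sequence
$$0\longrightarrow K(L)\longrightarrow\Ab(L)\longrightarrow\HH_1(\Gamma(L);\Z)\longrightarrow0.$$
The {\em twist function} of a character $\chi$ of $\Mod(L)$ is $U\mapsto\chi(s_U)$. We say that a function {\em extends to $\Mod(L)$} if it arises in this way.

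\begin{lemma}\label{lemma:sp}
If $\ell$ is odd and $\ell^k$ exactly divides $L$, then $\HH_1(\Gamma(L);\Z_\ell)\cong\SpLie_4(\Z/\ell^k)\cong(\Z/\ell^k)^{10}$. If $L$ is odd, then $\HH_1(\Gamma(L);\Z_2)\cong\Z/2$.
\end{lemma}
\begin{proof}
The group $\Gamma(L)$ has finite abelianization and the congruence subgroup property \cite{BMS}. Its abelianization is therefore the product of those of its closures in the groups $\Sp_4(\Z_p)$. For $p\nmid L$ this factor is $0$ if $p$ is odd and $\Z/2$ if $p=2$. If $p^k$ exactly divides $L$ and $k\ge1$, it is a $p$-group. For odd $p$ it is $\Gamma(p^k)/\Gamma(p^{2k})$, since the Lie algebra $\SpLie_4(\Z_p)$ is perfect.
\end{proof}

We will repeatedly use that the obstruction to extending a $G$-invariant character of a normal subgroup $N$ to $G$ lies in $\HH^2(G/N;\A)$. This group vanishes if $G/N=\Sp_4(\F_p)$ with $p$ odd, which is perfect with trivial Schur multiplier \cite{Steinberg}. It also vanishes if $G/N$ is a symmetric group and $\ell$ is odd.

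\begin{lemma}\label{lemma:connect}
Let $d\mid L$ and let $f$ be a function on $\cS(L)$. Assume that $f(T_{a+b}^dU)=f(U)$ for all $U$ and all primitive $a\in U$ and $b\in U^\perp$, where $T_{a+b}$ is the transvection. Then $f$ has level $d$.
\end{lemma}
\begin{proof}
Fix $U$. The $\gamma\in\Sp_4(\Z/L)$ such that $f(\delta\gamma U)=f(\delta U)$ for all $\delta$ form a subgroup. It contains $\SL(U)\times\SL(U^\perp)$ and the $T_{a+b}^d$, hence the diagonal torus and the $d$th powers of all root elements. By Gaussian elimination at each prime, it contains $\Gamma(d)/\Gamma(L)$.
\end{proof}

\begin{lemma}\label{lemma:constant}
If a constant $c$ extends to $\Mod(L)$, then $10c=0$.
\end{lemma}
\begin{proof}
Let $\widetilde\Gamma$ be the preimage of $\Sp_4(\Z)$ in the universal cover of $\Sp_4(\mathbb R)$, a central extension by $\Z$. Deligne \cite{Deligne} proved that each finite-index subgroup of $\widetilde\Gamma$ contains $2\Z$. Igusa's modular form $\chi_{10}$ has weight $10$ and divisor twice the union of the $\cH_U$ \cite{Igusa}. A mapping class thus changes the function $\frac1{10}\log\chi_{10}$ on Teichm\"uller space by a branch of $\log\det(CZ+D)$ plus an element of $\frac{2\pi i}{10}\Z$, and each separating twist changes it by $2\pi i/5$ (up to a universal sign). The mapping classes for which the change is exactly a branch form a finite-index subgroup. This subgroup maps to $\widetilde\Gamma$ with finite-index image, and $T^5$ maps to a generator of $\Z$. The kernel consists of the products of separating twists with total exponent $0$, on which our character vanishes. The character has finite image, so it vanishes on $T^{10}$.
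\end{proof}

Finally, we describe splittings at odd level. Let $R$ be $\Z/L$ or $\Z_p$, with $L$ and $p$ odd. Let $V=V_R$ be the module of traceless endomorphisms of $H\otimes R$ that are self-adjoint for the intersection form. It has rank $5$, and the formula $v^2=(v\cdot v)\,\mathrm{id}$ defines an inner product on it with an orthonormal basis $e_1,\dots,e_5$. The splitting $U$ corresponds to the unit vector that is $1$ on $U$ and $-1$ on $U^\perp$. In this way $\cS(L)$ is the unit sphere in $V_{\Z/L}$, and twist functions are even functions on it. The $e_i$ are anticommuting symplectic involutions. They generate a finite $2$-group $\cD<\Sp_4(R)$, which acts on $V$ by the even sign changes of the coordinates.

\section{Primes not dividing $\boldsymbol L$}\label{section:lantern}

The class $t_a=t_{-a}\in\Ab(L)$ of the $L$th power of a nonseparating twist depends only on the homology class $a\in H/L$ of the curve. The next lemma iterates the lantern relation, much as \cite{PutmanAbel} iterates the crossed lantern relation; see also \cite{KM, Sato}.

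\begin{lemma}\label{lemma:lantern}
If $a,b$ is a basis for an isotropic summand of $H/L$, then
$$\sum_{U\ni a,\ U^\perp\ni b}s_U=2t_a+2t_b-t_{a+b}-t_{a-b}.$$
Consequently $\sum_{U\ni a}s_U=2Lt_a$.
\end{lemma}
\begin{proof}
Cutting $\Sigma_2$ along disjoint curves representing $a$ and $b$ gives a $4$-holed sphere. Its lantern relation is $T_xT_y=T_a^2T_b^2T_z^{-1}$, where $x$ is separating and $y,z$ represent $a\pm b$. Taking $L$th powers gives
$$\Big(\prod_{k=0}^{L-1}T_y^kT_xT_y^{-k}\Big)T_y^L=T_a^{2L}T_b^{2L}T_z^{-L}.$$
The curves $T_y^k(x)$ realize the $L$ splittings in the first sum. For the second formula, replace $b$ by $b+ka$ and sum over $k\in\Z/L$.
\end{proof}

\begin{theorem}\label{theorem:primeto}
For any $L$, the map $\Ab(L)[1/L]\to\Ab(d)[1/L]$ with $d=\gcd(L,12)$ is an isomorphism.
\end{theorem}
\begin{proof}
Extend scalars to $\Z[1/L,e^{2\pi i/L}]$. Let $\lambda(k)$ be the first sum of Lemma \ref{lemma:lantern} for the pair $(a,b+ka)$, and set $\phi(k)=t_{b+ka}$. The sum is unchanged if its first argument $a$ is replaced by $ca$ with $c$ a unit, so
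$$\lambda(k)=2t_{ca}+2\phi(k)-\phi(k+c)-\phi(k-c).$$
At an $L$th root of unity $\zeta\neq1$, the Fourier coefficients thus satisfy $\hat\lambda(\zeta)=(2-\zeta^c-\zeta^{-c})\hat\phi(\zeta)$ for every unit $c$. If $\zeta^d\ne1$, then $\zeta^c\ne\zeta^{\pm1}$ for some $c$. In that case $\zeta^c+\zeta^{-c}-\zeta-\zeta^{-1}=\zeta^{-c}(\zeta^{c+1}-1)(\zeta^{c-1}-1)$ is invertible, so $\hat\phi(\zeta)=\hat\lambda(\zeta)=0$.

Fix a splitting $U=\langle a,a'\rangle$. The splittings containing $a$ are the $U_y=\langle a,a'+y\rangle$ with $y\in U^\perp$. For primitive $b\in U^\perp$, the values of $\lambda$ are the sums of $s_{U_y}$ over the level sets of the intersection number of $y$ with $b$. Every homomorphism $U^\perp\to\mathbb C^\times$ factors through such an intersection number. Hence the Fourier transform of $y\mapsto s_{U_y}$ is supported on homomorphisms of order dividing $d$, and $s_{U_y}$ depends only on $y$ modulo $d$. By Lemma \ref{lemma:connect}, the group $Q=\Gamma(d)/\Gamma(L)$ acts trivially on $K(L)[1/L]$.

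Now $Q$ is an extension of a product of groups $\Sp_4(\F_p)$ with $p\geq5$ by a group whose order is invertible in $\Z[1/L]$. Thus $\HH_1(Q;\Z[1/L])=\HH_2(Q;\Z[1/L])=0$. Since $K(L)[1/L]$ has index at most $2$ in $\Ab(L)[1/L]$, the first equality shows that $Q$ acts trivially on $\Ab(L)[1/L]$. The $5$-term exact sequence finishes the proof.
\end{proof}

\section{The bielliptic relations}\label{section:bielliptic}

Let $\Delta(m)$ be the level $m$ subgroup of $\SL_2(\Z)$. Write $H=\Z^2\oplus\Z^2$, let $U_0$ be the first summand, and let $w_0\in\Sp_4(\Z)$ exchange the summands. The centralizer of $w_0$ consists of the pairs $(g_1,g_2)$ of elements of $\SL_2(\Z)$ that agree modulo $2$, where $g_1$ acts on the vectors $(x,x)$ and $g_2$ on the vectors $(x,-x)$.

\begin{definition}
A {\em slice} is an $\Sp_4(\Z)$-translate of the map $\Delta(2)/\Delta(2L)\to\cS(L)$ taking $g$ to $(g,1)U_0$.
\end{definition}

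Since $(-1,1)U_0=U_0^\perp$, a twist function restricts on each slice to a function on $G=\Delta(2)/{\pm\Delta(2L)}$. The slices modulo $L$ are exactly the products of slices modulo the prime powers in $L$. For $L$ odd we have $\Delta(2)/\Delta(2L)=\SL_2(\Z/L)$, and a slice is the restriction of an isometry from $(M_2(\Z/L),\det)$ onto $w^\perp\subset V$ for a unit vector $w$. Indeed, $w_0^\perp$ consists of the elements of $V$ exchanging the eigenspaces of $w_0$. Every unit vector $w$ occurs.

Let $\fh_1$ be the upper half plane. The group $G$ is the deck group of $Y=\fh_1/\Delta(2L)$ over $Y_0=\fh_1/\Delta(2)$. Let $J\subset\Z[G]$ be the span of the elements $\sum_g(\alpha\cdot g\beta)g$ for $\alpha,\beta\in\HH_1(Y;\Z)$. It is a two-sided ideal.

\begin{lemma}\label{lemma:bielliptic}
For $L\geq3$, the restriction of $U\mapsto s_U$ to each slice, extended linearly to $\Z[G]$, vanishes on $J$.
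\end{lemma}
\begin{proof}
It is enough to treat the slice $g\mapsto(g,1)U_0$. The fixed set of $w_0$ in $\fh_2$ is a copy of $\fh_1\times\fh_1$, embedded by
$$(z_1,z_2)\mapsto\tfrac12\left(\begin{smallmatrix}z_1+z_2&z_1-z_2\\ z_1-z_2&z_1+z_2\end{smallmatrix}\right).$$
It meets the divisor $\cH_{U_0}$ of diagonal matrices transversely along $z_1=z_2$. If it meets $\cH_U$, then $w_0$ preserves $\{U,U^\perp\}$ by disjointness. If $w_0$ preserved $U$, it would act as $\pm1$ on both $U$ and $U^\perp$ and so be trivial modulo $2$. Thus $w_0U=U^\perp$, which implies that $U$ is a translate of $U_0$ by the centralizer of $w_0$. So $U=(g,1)U_0$ with $g\in\Delta(2)$.

We get a map $Y\times Y\to\fh_2/\Gamma(L)$ that meets the image of $\bigcup\cH_U$ transversely along the graphs of the elements $g\in G$. For loops $\alpha$ and $\beta$, the torus $\alpha\times\beta$ has intersection number $\alpha\cdot g\beta$ with the graph of $g$, up to a universal sign. Deleting small discs around the intersection points shows that the corresponding sum of meridians is null-homologous in the complement of the divisor. That complement has fundamental group $\Mod(L)$.
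\end{proof}

For the rest of this section and in \S\ref{section:admissible}, the prime $\ell$ is odd. Set
$$u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),\qquad S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),\qquad R=Su^{-1},$$
so $R^3=1$. Choose conjugates $u_1,u_2,u_3$ of $u^2$ that represent the three cusps of $Y_0$ and satisfy $u_1u_2u_3=-1$. Superscripts denote fixed submodules, and $\len$ denotes length.

\begin{lemma}\label{lemma:criterion}
Let $N$ be a finite $\Z_\ell[G]$-module with $JN=0$.
\begin{enumerate}
\item If a normal $2$-subgroup of $G$ fixes no nonzero element of $N$, then $\sum_i\len N^{u_i}=\len N$.
\item If $L$ is odd, so that $G=\SL_2(\Z/L)/{\pm1}$, then $1+S:N^u\to N^S$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the parabolic cohomology of $Y_0$ with coefficients in $N$, that is, the image of $\HH_1(Y_0;N)\cong\HH^1_c(Y_0;N)$ in $\HH^1(Y_0;N)$. The composition
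$$\HH_1(Y)\otimes N\to\HH_1(Y_0;N)\to\HH^1(Y_0;N)\to\Hom(\HH_1(Y),N)$$
takes $\beta\otimes x$ to $\alpha\mapsto\pm\sum_g(\alpha\cdot g\beta)gx$, so it vanishes. The first map has cokernel $\HH_1(G;N)$ and the last has kernel $\HH^1(G;N)$. Hence $P$ is an extension of a quotient of $\HH_1(G;N)$ by a subgroup of $\HH^1(G;N)$. On the other hand, for a sphere with three cusps or cone points of order $2$, with monodromies $g_1,g_2,g_3$, the Euler characteristic formula says that parabolic cohomology has length
\begin{equation}\label{eqn:euler}
\len N-\sum_i\len N^{g_i}+\len\HH^0+\len\HH_0.
\end{equation}
In case 1 all the homology and cohomology of $G$ with coefficients in $N$ vanishes, and the claim follows.

In case 2, the element $u$ acts on $P$ as an involution. It acts trivially on $\HH_1(G;N)$ and $\HH^1(G;N)$, and hence on $P$. The $(-1)$-eigenspace of this involution is the parabolic cohomology of $\langle\Delta(2),u\rangle/{\pm1}$ with coefficients in $N\otimes\epsilon$, where $\epsilon$ is the sign character with kernel $\Delta(2)$. The three monodromies of this group are $u$, a conjugate of $u^2$, and a conjugate of $S$, on which $\epsilon$ is $-1$, $1$, and $-1$. Since $u$ has odd order on $N$, we have $(N\otimes\epsilon)^u=0$ and $\HH^0=\HH_0=0$. So \eqref{eqn:euler} gives $\len N^S=\len N^u$. Finally, an element of $N^u$ killed by $1+S$ is fixed by $u$ and $SuS^{-1}$, hence by $S$, and so is $0$.
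\end{proof}

Define an action of $\PSL_2(\Z)=\langle S\rangle*\langle R\rangle$ on the free $\Z[\tau]$-module $\cT$ with basis $b_1,b_2,b_3$ by
$$R:b_1\mapsto b_2\mapsto b_3\mapsto b_1,\qquad S:b_1\leftrightarrow b_2,\quad b_3\mapsto\tau(b_1+b_2)-b_3.$$
The element $u$ fixes $b_1$ and has characteristic polynomial $(x-1)(x^2-\tau x+1)$. We need three specializations.
\begin{itemize}
\item For $\tau=2$ we get the symmetric square $\cT_2$ of the standard representation. The formula for $Sb_3$ is then the rule of Conway's topograph \cite{Conway}.
\item For $\tau=-1$ we have $u^3=1$, and we get the tetrahedral representation of $\PSL_2(\F_3)$.
\item Over $\Z[\tau]/(\tau^2+\tau-1)$ we have $u^5=1$, and we get the icosahedral representation of $\PSL_2(\F_5)$.
\end{itemize}
A {\em coefficient} of a representation $\rho$ over a ring $O$ is a function $\mu\circ\rho$, where $\mu:M_3(O)\to\A$ is additive.

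\begin{definition}
For $L$ odd, a function $\cS(L)\to\A$ is {\em admissible} if its restriction to each slice, viewed as a function of $g\in\SL_2(\Z)$, is the sum of an $\A$-valued quadratic form in the entries of $g$, a tetrahedral coefficient, and an icosahedral coefficient.
\end{definition}

\begin{lemma}\label{lemma:admissible}
For $L$ odd, every function $G\to\A$ vanishing on $J$ is such a sum. In particular, twist functions are admissible.
\end{lemma}
\begin{proof}
Let $N$ be a finite $\Z_\ell[G]$-module killed by $J$. By Lemma \ref{lemma:criterion}, the functor $N\mapsto N^u$ is exact on such modules, and the formula $(1+S)R^2x=(1+S)\tau x$ defines a natural endomorphism $\tau$ of $N^u$. The map
$$\theta:N^u\otimes_{\Z[\tau]}\cT\to N,\qquad x\otimes b_i\mapsto R^{i-1}x$$
is equivariant. Its image contains $N^S$, so $S$ acts as $-1$ on its cokernel. The relation $S=(uS u S^{-1}u)^{-1}$ then gives $S$ odd order there, so $\theta$ is onto.

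Suppose that $N$ is absolutely simple over a sufficiently large finite field. Then $N$ is a quotient of a specialization of $\cT$. As $G$ is generated by elements of odd order, $S$ has determinant $1$. If $\dim N\leq2$, then $S=\pm1$. Since $N^S\neq0$, we get $N^u=N^S=N$, so $N$ is trivial and $\tau=1$. Otherwise $\dim N=3$ and $\dim N^u=1$, so $\theta$ is an isomorphism. The elements $u$ and $u^4$ are conjugate in $G$, so in this case $\tau$ is a root of
$$\pi(\tau)=\tr u^4-\tr u=(\tau-2)(\tau+1)(\tau^2+\tau-1).$$
Note that $\pi(1)=-2$ is a unit.

For general $N$, write $N^u=N_0\oplus N_1$ with $\tau-1$ nilpotent on $N_0$ and invertible on $N_1$. All composition factors of $\theta(N_0\otimes\cT)$ are trivial. Thus $S$ acts trivially on it, and by Lemma \ref{lemma:criterion} so does $G$. By exactness and induction on length, $\theta$ is injective on $N_1\otimes\cT$. So $G$ acts on $N_1\otimes\cT$ by $3\times3$ matrices over the image of $\Z[\tau]$ in $\operatorname{End}(N_1)$, and taking traces gives $\pi(\tau)N_1=0$.

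Apply this to $N=\Z[G]/(J,\ell^m)$ for large $m$. We find that our function is a constant plus a coefficient of $\cT/\pi\cT$. The ring $\Z[\tau]/\pi$ embeds in the product of our three specializations, and $\A$ is an injective $\Z$-module. The lemma follows, since a constant is a multiple of the quadratic form $\det$.
\end{proof}

\section{Admissible functions}\label{section:admissible}

Let $\cQ$ be the group of $\A$-valued quadratic forms on $V_{\Z_\ell}$. Its elements define admissible functions of $\ell$-power level, and it is divisible and contains the constants. Let $\cF$ be the group of even functions $\cS(3)\to\A$ that sum to $0$ on every orthonormal basis. We now pass from slices to the whole sphere, in the spirit of Gleason's theorem on frame functions \cite{Gleason}.

\begin{theorem}\label{theorem:glue}
An admissible function of level $3$ lies in $\A+\cF$. If $\ell\geq5$, then every admissible function lies in $\cQ+\cF$. If $\ell=3$, then the admissible functions of all odd levels form a group of order at most $3$ modulo $\cQ+\cF$.
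\end{theorem}

\begin{proof}
A quadratic form on $M_2$ can be written as $c\det+\mu\circ\cT_2$. Since $\cT_2$ is absolutely irreducible modulo $\ell$, the ring $\Z_\ell[\SL_2(\Z)]$ maps onto $\Z_\ell\times M_3(\Z_\ell)$. The elements $g-1$ with $g\in\Delta(\ell)$ generate the ideal $\ell M_3(\Z_\ell)$. So a quadratic form is determined by its values on a slice, and it has level $\ell$ there if and only if $\ell\mu=0$.

\Step{Step 1. Reduction to prime power level.}
Any two unit vectors over $\Z_p$ lie in a common slice. Indeed, they lie in a rank $2$ summand, whose orthogonal complement contains a nondegenerate plane modulo $p$ and hence a unit vector. On a slice, an admissible $f$ is a sum of functions that each involve one prime. Comparing with a base point, we see that the same holds on the whole sphere, with admissible summands. We may thus assume that $f$ has $p$-power level, and we view it as a function on the sphere over $\Z_p$. If $p\notin\{3,5,\ell\}$, then $f$ is constant. If $p\in\{3,5\}$ and $p\ne\ell$, then $f$ has level $p$.

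\Step{Step 2. If $f$ has level $3$, then $f\in\A+\cF$.}
Up to signs, the orthonormal bases of a slice are the three cosets of the Klein subgroup of $\PSL_2(\F_3)$. A tetrahedral coefficient sums to $0$ on each of them. The quadratic part is constant if $\ell\ne3$, and if $\ell=3$ it sums to its trace on an orthonormal lift of the basis. So $f$ has the same sum on any two orthonormal bases of $V_{\F_3}$ that share a vector. A unit vector other than the $\pm e_i$ has exactly one zero coordinate, so it lies in a common basis with some $e_i$. Hence all the sums agree.

\Step{Step 3. For $p\geq5$, a function $f:\cS(p)\to\F_p$ that is a quadratic form on each slice is a quadratic form.}
A nonzero ternary form has at most $2p+1$ projective zeros. Up to sign, a hyperplane of $M_2(\F_p)$ contains at least $p(p-1)/2$ elements of determinant $1$, which exceeds $2p+1$ for $p\ge7$. For $p=5$, the space $e_i^\perp\cap e_j^\perp$ contains $15>11$ unit vectors up to sign. So the forms on the five hyperplanes $e_i^\perp$ agree on their intersections, and they are restrictions of one form on $V$. Subtracting it, we may assume that $f$ vanishes on vectors with a zero coordinate.

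If $p\geq7$, the form on any $w^\perp$ now vanishes on four distinct hyperplanes, so it is $0$. If $p=5$, the remaining unit vectors are the signed permutations of $v=(1,1,1,2,2)$. The line $v+k(1,1,2,3,0)$ lies in the sphere, and hence in a slice. On it, $f$ is a polynomial of degree at most $2$ that vanishes at $k=1,2,4$. Thus $f(v)=0$.

This proves the theorem for $p=\ell\geq7$. Indeed, by the divisibility of $\cQ$ and induction on the order of $f$ we may assume that $\ell f=0$, and then $f$ is an $\F_\ell$-valued quadratic form on each slice.

\Step{Step 4. If $f$ has level $5$, then $f\in\cQ$.}
On the slice $w^\perp$, the function $f$ is a constant $c_w$ plus an icosahedral coefficient $\mu_w$. (For $\ell=5$ we use here that $\cT_2/5$ is a reduction of the icosahedral representation.) For isotropic $e\neq0$ and a unit vector $v\in e^\perp$, set $\lambda_e(v)=\sum_{k\in\F_5}f(v+ke)$. Any unit vector in $e^\perp$ belongs to an orthonormal triple $w,v,v'$ in $e^\perp$. The unit vectors of $w^\perp\cap e^\perp$ are the $\pm v+ke$ and $\pm v'+ke$, and they form a coset of a Borel subgroup. This subgroup fixes no vector in the icosahedral representation, so
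$$\lambda_e(v)+\lambda_e(v')=10c_w.$$
We may replace $w$ by $w+ke$ here. Lines connect each slice, and hence the sphere, so $10c_w$ is independent of $w$. Permuting $w,v,v'$ shows that all the $\lambda_e(v)$ are equal. After subtracting a constant they all vanish, and then $5c_w=0$.

The icosahedral representation is absolutely irreducible modulo each odd prime and $\tau=\tr u-1$, so the group ring over $\Z_\ell$ maps onto the full matrix ring. Thus $\mu_w$ kills the two-sided ideal generated by
$$u^{-2}+u^{-1}+1+u+u^2=(u+u^{-1}+\tau+1)(u+u^{-1}-\tau).$$
The second factor has image spanned by $b_1$, on which the first acts by $\tau+3$. So this ideal is generated by $\tau+3$, and modulo it we obtain $\cT_2/5$. Hence $f=0$ if $\ell\neq5$, and Step 3 applies if $\ell=5$.

\smallskip
It remains to treat $p=\ell\in\{3,5\}$. On each slice, $f$ is then a quadratic form plus a function of level $p$.

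\Step{Step 5. Derivatives.}
Assume that $pf$ has level $p$. On each slice the quadratic form is, up to a constant, killed by $p^2$. So there is a symmetric bilinear form $B$ modulo $p$ such that $f(v')-f(v)=B(v,y)$ whenever $v$ and $v'$ lie in the slice and $v'\equiv v+py\pmod{p^2}$. The unit vectors congruent to $e_5$ are parametrized by
$$x\mapsto(px,1)/\sqrt{1+p^2x\cdot x}\qquad(x\in\Z_p^4),$$
and each hyperplane $x_i=c$ maps into a slice. Thus $f$ is an affine function of $x$ modulo $p$ on each such hyperplane. Its second differences in all pairs of coordinate directions therefore vanish, so it is affine in $x$. The same holds near any point. We conclude that for each $v\in\cS(p)$ there is a linear form $\alpha_v:v^\perp\to\F_p$ such that $f(v')-f(v)=\alpha_v(y)$ for all unit lifts with $v'\equiv v+py\pmod{p^2}$. Using a common slice, we get
\begin{equation}\label{eqn:symmetry}
\alpha_v(y)=\alpha_y(v)\quad\text{for orthonormal $v,y$.}
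\end{equation}

\Step{Step 6. If $f$ has level $p$ on the five slices $e_i^\perp$, then $f$ has level $p$.}
Replacing a counterexample by a multiple, we may assume that $pf$ has level $p$. For $v\in e_i^\perp$, the form $\alpha_v$ vanishes on $v^\perp\cap e_i^\perp$. In particular all $\alpha_{e_i}$ vanish, and \eqref{eqn:symmetry} gives $\alpha_v(e_i)=0$. So $\alpha_v=0$ whenever $v$ has a zero coordinate. For $p=3$ we are done. For $p=5$ and $v=(1,1,1,2,2)$, apply \eqref{eqn:symmetry} to the unit vectors
$$(1,1,3,0,0),\quad(1,3,1,0,0),\quad(2,3,0,2,3),\quad(1,2,0,1,0),$$
which span $v^\perp$.

\Step{Step 7. Conclusion.}
Let the quadratic part of $f$ on $e_i^\perp$ be $\sum d^i_jx_j^2+\sum_{j<k}b^i_{jk}x_jx_k$. Then
$$f\big(\sqrt{1-p^2}\,e_j\pm pe_k\big)-f(e_j)=p^2(d^i_k-d^i_j)\pm p\sqrt{1-p^2}\,b^i_{jk}.$$
So $pb^i_{jk}$ and $p^2(d^i_k-d^i_j)$ do not depend on $i$. Any three indices avoid some $i$, so we can subtract an element of $\cQ$ to make all these quantities vanish. On each $e_i^\perp$, the function $f$ is now a diagonal form killed by $p^2$ plus a function of level $p$. By Step 6, the function $pf$ has level $p$. Moreover,
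$$\alpha_v(y)=\sum_{j\neq i}\delta^i_jv_jy_j\qquad(v,y\in e_i^\perp,\ v\cdot y=0)$$
for some $\delta^i_j\in\F_p$, unique up to adding a constant for each $i$. If each $\delta^i$ is constant, then $f$ has level $p$ by Step 6.

Let $p=5$. Taking $v=e_j+e_k+2e_m$ and $y=e_j-e_k$ shows that $\delta^i_j-\delta^i_k$ is the same for both $i\notin\{j,k,m\}$, and hence is independent of $i$. After subtracting a diagonal form on $V$, the function $f$ has level $5$, and Step 4 applies.

Let $p=3$, and set $c_{ij}=\sum_{k\ne i,j}\delta^i_k$ for $i\ne j$. These numbers are well defined, they determine each $\delta^i$ up to a constant, and $\sum_jc_{ij}=0$. Applying \eqref{eqn:symmetry} to $\sum_{k\ne i}e_k$ and $\sum_{k\neq j}e_k$ gives $c_{ij}=c_{ji}$. Such arrays form a space of dimension $10-5=5$, and the diagonal forms on $V$ killed by $9$ account for a subspace of dimension $4$. Together with Step 2, this completes the proof.
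\end{proof}

\section{The Jones representation}\label{section:jones}

We use the following normalization, in which $q$ is the negative of Jones's parameter.

\begin{theorem}[{Jones \cite[\S10]{Jones}, Kasahara \cite[\S2]{Kasahara}}]\label{theorem:jones}
There is a representation $\rho:B_6\to\GL_5(\Z[q^{\pm1}])$ with $(\rho(\sigma_i)-1)(\rho(\sigma_i)-q)=0$ and $\det\rho(\sigma_i)=q^2$ such that $\sigma_i\mapsto q^{-2/5}\rho(\sigma_i)$ defines a representation of $\Mod$. At $q=1$ it is the action on $\wedge^2H$ modulo the symplectic class, which is $V$ once $2$ is inverted. Over $\Q(q)$, its restriction to $B_3$ is the sum of a trivial representation and two reduced Burau representations.
\end{theorem}

On the Burau summands, $\sigma_1\sigma_2$ has trace $q$ and $(\sigma_1\sigma_2)^3$ acts as $-q^3$. Set $h=q-1$. For $\ell$ odd, it follows that a separating twist with unit vector $v$ acts, up to a scalar, as
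\begin{equation}\label{eqn:twist}
1+(q^{-6}-1)P,
\end{equation}
where $P$ is a rank $1$ idempotent over $\Z_\ell[[h]]$ whose value at $h=0$ is the orthogonal projection $P_v$ onto $v$.

For $\ell=3$, the ring $\Z_3[[h]]$ contains $q^{1/5}$, so we get a representation $\tilde\rho:\Mod\to\SL_5(\Z_3[[h]])$. For it, the scalar in \eqref{eqn:twist} is $q^{6/5}$. The group $\Gamma(3)$ is normally generated by the cube of a transvection \cite{Mennicke}, so $\Mod(3)$ is normally generated by $\sigma_1^3$ and $T$. Checking on these two elements, we find that
\begin{equation}\label{eqn:three}
\tilde\rho(x)=1+(q^2+q+1)Z(x),\qquad Z(x)\in M_5(\Z_3[[h]])\qquad(x\in\Mod(3)).
\end{equation}

The $P_v$ span the self-adjoint endomorphisms of $V_{\Z_\ell}$, and $\cQ$ is the character group of this module. Let $\Lambda$ be its quotient by the scalars, and let $\Lambda_0$ be the kernel of $\tr:\Lambda\to\Z_\ell/5$. Both have rank $14$. Call a quadratic form {\em harmonic} if it is a character of $\Lambda$. Every quadratic form is a harmonic one plus a constant, and a constant $c$ is harmonic exactly when $5c=0$.

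\begin{lemma}\label{lemma:johnson}
Let $\ell$ be odd and let $\ell^k$ exactly divide $L$, with $k\ge1$. The coinvariants $\Lambda_{\Gamma(L)}$ equal $\Lambda/\ell^k\Lambda_0$. There is a crossed homomorphism $\kappa$ with values in $\Lambda$, defined on $\Mod$ if $\ell\geq5$ and on $\Mod(3)$ if $\ell=3$, taking a separating twist to $P_v$. It induces a homomorphism $\Mod(L)\to\Lambda_{\Gamma(L)}$, so harmonic forms of level $L$ extend to $\Mod(L)$.
\end{lemma}
\begin{proof}
For $\gamma\in\Gamma(L)$ and self-adjoint $B$, the matrix $\gamma B\gamma^{-1}-B$ is traceless and divisible by $\ell^k$. Modulo $\ell$, the brackets of skew matrices with symmetric ones span the traceless symmetric matrices. The first claim now follows from Nakayama's lemma. The value of $\frac{d\rho}{dq}\rho^{-1}$ at $q=1$ is a crossed homomorphism from $\Mod$ to endomorphisms modulo scalars. By \eqref{eqn:twist} it takes a separating twist to $-6P_v$, and for $\ell=3$ it is divisible by $3$ on $\Mod(3)$ by \eqref{eqn:three}. Take its self-adjoint part and divide by $-6$.
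\end{proof}

\begin{theorem}[Level $3$]\label{theorem:three}
We have $\Ab(3)\cong\Z^{24}$. For every prime $\ell$, the twist functions of the characters of $\Mod(3)$ are exactly the elements of $\cF$.
\end{theorem}
\begin{proof}
Let $F$ be the quotient of $\Z[\cS(3)/{\pm1}]=\Z^{45}$ by the sums over the $27$ orthonormal bases. Each of the $45$ points lies in three bases, and a point outside a basis is orthogonal to exactly one of its members. So this is a generalized quadrangle of order $(4,2)$. It is therefore the configuration of the $45$ tritangent planes and $27$ lines of a cubic surface \cite[5.3.2]{PT}. In Schl\"afli's notation, the cokernel of the incidence map $\Z^{45}\to\Z^{27}$ has generators $a_i,b_i,c_{ij}$ and relations $a_i+b_j+c_{ij}=0$ and $c_{ij}+c_{kl}+c_{mn}=0$. These reduce to generators $a_1,\dots,a_6$ and $d=b_i-a_i$ with the single relation $\sum a_i+3d=0$. This cokernel is $\Z^6$, so the cokernel $F$ of the transpose is $\Z^{24}$. The action on the $45$ points has rank $3$, so $F\otimes\Q$ is irreducible.

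For $L=3$ the surface $Y$ has genus $1$, and $G=\PSL_2(\F_3)$ acts on the homology of its compactification through a rotation of order $3$. Lemma \ref{lemma:bielliptic} thus says that the $s_U$ have the same sum over the three cosets of the Klein subgroup. As in Step 2 above, they have the same sum $\omega$ over all orthonormal bases. This element is $\Mod$-invariant and $\Ab(1)$ is finite, so $\omega$ is torsion.

Reducing $Z$ modulo $q^2+q+1$ gives a homomorphism $\bar Z$ from $\Mod(3)$ to a torsion-free abelian group, and $\bar Z(T)\ne0$. So $K(3)/\langle\omega\rangle$ is an infinite equivariant quotient of $F$, and it must equal $F$. Hence all of $\cF$ extends. Any character $\chi$ has twist function in $c+\cF$ with $5c=\chi(\omega)$, and so the constant $c$ extends. If $\ell$ is odd, then $5c=0$ by Lemma \ref{lemma:constant}. If $\ell=2$, then $c$ has two extensions by Lemma \ref{lemma:sp}. The perfect group $\Sp_4(\F_3)$ fixes both, so they extend to $\Mod$ and $c=0$. We conclude that $\omega=0$ and $K(3)=F$.

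The torsion of $\Ab(3)$ therefore embeds in $\Gamma(3)/\Gamma(9)\oplus\Z/2$. At $q=1$, equation \eqref{eqn:three} reads $\tilde\rho(x)=1+3Z(x)$, so the map to $\Gamma(3)/\Gamma(9)$ factors through $\bar Z$. Thus there is no $3$-torsion. If there were $2$-torsion, then every homomorphism $\phi:\Ab(3)\to\Q$ that is integral on $K(3)$ would have odd denominators. Choose an isotropic $e\neq0$ and orthonormal $v,v'\in e^\perp$. Define $f$ to be $1$ on the three points $v+ke$, to be $-1$ on the three points $v'+ke$, and to be $0$ elsewhere. Two of these six points are orthogonal exactly when they lie in different triples. A basis thus contains one point of each triple or none of either, so $f$ defines such a $\phi$. Choose $a\in H/3$ with $va=a$ and $ea\ne0$. The endomorphisms $e$ and $v'$ anticommute with $v$, so $v$ is the only one of the six points having $a$ as an eigenvector. Lemma \ref{lemma:lantern} gives $\phi(t_a)=1/6$, so there is no $2$-torsion.
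\end{proof}

Let $\Mod_W$ be the stabilizer of a Weierstrass point $W$, and set $\Mod_W(L)=\Mod_W\cap\Mod(L)$. By the Birman--Hilden theorem \cite{FM}, we have $\Mod_W=B_5/\langle\delta^2\rangle$, where $\delta=(\sigma_1\sigma_2\sigma_3\sigma_4)^5$. Let $\Pi$ be the normal closure of $\sigma_1^3$ in $B_5$.

\begin{theorem}[{Coxeter \cite{Coxeter}, Orlik--Solomon \cite{OS}}]\label{theorem:g32}
The group $B_5/\Pi$ is the complex reflection group $G_{32}\cong\Z/3\times\Sp_4(\F_3)$. The complement of its $40$ reflecting hyperplanes in $\mathbb C^4$ has fundamental group $\Pi$. The quotient $\mathbb C^4/G_{32}$ is the space of centered monic quintic polynomials, with the hyperplanes mapping onto the discriminant.
\end{theorem}

It follows that $\Mod_W(3)=\Pi/\langle\delta^6\rangle$. The central element $\delta^6$ has length $120$, so it is the sum of the meridians in $\HH_1(\Pi;\Z)=\Z^{40}$. Hence
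\begin{equation}\label{eqn:39}
\HH_1(\Mod_W(3);\Z)\cong\Z^{39}.
\end{equation}
We now show that the extra function permitted by Theorem \ref{theorem:glue} really occurs.

\begin{theorem}[Level $9$]\label{theorem:nine}
There is a homomorphism $\eta:\Mod(9)\to\F_3$ whose twist function is not in $\cQ+\cF$.
\end{theorem}
\begin{proof}
Throughout, $\tilde\rho$ is reduced modulo $3$. By \eqref{eqn:three}, for $x\in\Mod(3)$ we can write
$$\tilde\rho(x)=1+x_2h^2+x_3h^3+x_4h^4+\cdots.$$
The map $x\mapsto x_2$ is the standard homomorphism onto $\Gamma(3)/\Gamma(9)=\mathfrak{so}(V_{\F_3})$, and $(xy)_4=x_4+y_4+x_2y_2$. If $x$ is a separating twist, write its idempotent as $P=P_v+hP_v'+\cdots$. Then $x_4=P'_v$ by \eqref{eqn:twist}. Since $\Mod(3)$ acts trivially modulo $h^2$, the matrix $P'_v$ depends only on $\pm v$ modulo $3$.

\Step{Step 1. A cocycle.}
The trilinear form $\tr(XYZ)$ is a $3$-cocycle on the additive group $\mathfrak{so}(V_{\F_3})$. It is a sum of cup products of $1$-cocycles, so its class is determined by its antisymmetrization $3\tr(X[Y,Z])=0$. It is thus the coboundary of a $2$-cochain $\psi$. We may take $\psi$ to be normalized and, by averaging, $\cD$-invariant. The formula for $(xy)_4$ shows that
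$$z(x,y)=\tr(x_2y_4)-\psi(x_2,y_2)$$
is a $2$-cocycle on $\Mod(3)$.

\Step{Step 2. The pullback of $z$ to $\Pi$ is a coboundary.}
By Brieskorn \cite{Brieskorn}, the homology of a hyperplane complement is torsion-free, and its $\HH_2$ is the sum of those of the local complements at the codimension $2$ flats. Each local complement is a product of $\mathbb C^\times$ with a punctured sphere, so its $\HH_2$ is spanned by tori formed from a meridian and the central loop. In our case the flats lie over polynomials with two double roots or one triple root. It is therefore enough to prove that $z(x,y)=z(y,x)$ when $(x,y)$ is conjugate in $B_5$ to $(\sigma_3^3,\sigma_1^3)$ or to $(T,\sigma_1^3)$.

In both cases $\tilde\rho(y)=C^3$ for a matrix $C$ commuting with $\tilde\rho(x)$, so
$$\tr\Big((\tilde\rho(x)-1)\frac{d\tilde\rho(y)}{dh}\Big)=3\tr\Big((\tilde\rho(x)-1)C^2\frac{dC}{dh}\Big)=0.$$
The coefficient of $h^5$ gives $\tr(x_2y_4)=\tr(y_2x_4)$. It remains to see that $\psi(x_2,y_2)=\psi(y_2,x_2)$. In the second case $x_2=0$. In the first, $x$ and $y$ act trivially on a common Lagrangian. So $x_2$ and $y_2$ lie in $\mathfrak n=e\wedge e^\perp$ for some isotropic $e$, which up to a signed permutation is $(1,1,1,0,0)$. A product of three elements of $\mathfrak n$ is $0$. Thus $\psi$ is a cocycle on $\mathfrak n$, and $\psi(X,Y)-\psi(Y,X)$ is an alternating bilinear form there. The sign changes in the coordinates $\{4,5\}$ and $\{1,2,3,4\}$ preserve this form. They act on the basis $e\wedge(e_1-e_2)$, $e\wedge e_4$, $e\wedge e_5$ by the three distinct characters $(+,+)$, $(-,+)$, $(-,-)$. So the form vanishes.

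\Step{Step 3. The homomorphism.}
Write $z(x,y)=\xi(x)+\xi(y)-\xi(xy)$ on $\Pi$. Adding a homomorphism to $\xi$, we can arrange that $\xi(\delta^6)=0$, and then $\xi$ descends to $\Mod_W(3)$. It is a homomorphism on $\Mod_W(9)$, and
$$\xi(xyx^{-1})-\xi(y)=-\tr(x_2y_4)\qquad(x\in\Mod_W(3),\ y\in\Mod_W(9)).$$
Assign to a separating curve the splitting given by the side containing $W$. Since $\fS_5$ is transitive on the triples of Weierstrass points containing $W$, the $\Mod_W(9)$-orbits of separating curves correspond to $\cS(9)$. Average $\xi|_{\Mod_W(9)}$ over $\cD<\Sp_4(\Z/9)$, and let $f:\cS(9)\to\F_3$ record the values of the average on separating twists. If $\tilde\rho(m)\equiv m(1+hB)$ modulo $h^2$, then $m^{-1}P'_{mv}m=P_v'+[B,P_v]$. So for some matrix $B$ independent of $v$ and $x$, we have
\begin{equation}\label{eqn:law}
f(xv)-f(v)=-\tr\big(x_2(P'_v+[B,P_v])\big)\qquad(x\in\Mod_W(3)).
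\end{equation}
The right side is even in $v$, so $f(v)-f(-v)$ has level $3$. This difference is odd and $\cD$-invariant. Every element of $\cS(3)$ has a zero coordinate and so is negated by an element of $\cD$. Hence $f$ is even.

Restrict the averaged homomorphism to $\Mod(18)$. Its twist function is invariant under $\Mod(9)/\Mod(18)=\fS_6$. This group acts trivially on $\Hom(\Gamma(18),\F_3)$, and $\HH^1(\fS_6;\F_3)=\HH^2(\fS_6;\F_3)=0$. So the homomorphism is invariant and extends to $\eta:\Mod(9)\to\F_3$ with twist function $f$.

\Step{Step 4. We have $f\notin\cQ+\cF$.}
Otherwise, $f$ is a harmonic form $Q$ plus a function of level $3$. Then $3Q$ has level $3$, so $9Q=0$ by Lemma \ref{lemma:johnson}. Thus $f(xv)-f(v)=(B'v)\cdot(x_2v)=\tr(x_2[B',P_v])$ for a symmetric matrix $B'$. By \eqref{eqn:law}, all the matrices $P'_v+[B+B',P_v]$ are symmetric. Conjugate $\tilde\rho$ by $1+h(B+B')$ and work modulo $h^2$. All the idempotents $P$ are now symmetric. They are permuted by $\Mod$ and generate the matrix algebra, so $\tilde\rho(m)^t\tilde\rho(m)$ is scalar for each $m\in\Mod$. This scalar is $1$ modulo $h$ and has fifth power $1$, so it is $1$. Hence $\tr\tilde\rho(m)=\tr\tilde\rho(m^{-1})$. But
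$$\tr\tilde\rho\big((\sigma_1\sigma_2)^{\pm1}\big)=q^{\mp4/5}(1+2q^{\pm1})\equiv\pm2h,$$
a contradiction.
\end{proof}

\section{The abelianization of $\boldsymbol{\Mod_{2,n}(L)}$}\label{section:main}

We need four more lemmas. The first describes twist functions at even level. Identify $\cS(2)$ with the set of triples of Weierstrass points, and let $\epsilon_i:\cS(2)\to\{\pm1\}$ record whether the $i$th point belongs to the triple.

\begin{lemma}\label{lemma:even}
Let $\ell\geq5$, and let $L=2^aL'\geq3$ with $a\geq1$ and $L'$ odd. Every twist function on $\cS(L)=\cS(2^a)\times\cS(L')$ has the form
$$f(U,v)=f_2(U)+f'(v)+\sum_{i=1}^6\epsilon_i(U)\big(\lambda_i(v)+g_i(v)\big),$$
where $f'$ is admissible, the $\lambda_i$ are linear forms on $V_{\Z_\ell}$, and the $g_i$ are odd of level $\gcd(L,3)$.
\end{lemma}
\begin{proof}
Here $G=(G_2\times G')/{\pm1}$, with $G_2=\Delta(2)/\Delta(2^{a+1})$ and $G'=\SL_2(\Z/L')$. Let $N=\Z[G]/(J,\ell^m)$ for large $m$. The surface $Y$ covers the corresponding surface for $L'$ with degree a power of $2$. This covering is onto on $\ell$-adic homology, so the summand $N^{G_2}$ is killed by the ideal $J$ for $L'$, and Lemma \ref{lemma:admissible} applies to it.

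After an unramified extension of scalars, the rest of $N$ is a sum of modules $N_2\otimes N'$, with $N_2$ a nontrivial absolutely irreducible representation of $G_2$. Let $r_i$ be the proportion of $N_2$ fixed by $u_i$, and let $r$ be the proportion, by length, of $N'$ fixed by $u$. Lemma \ref{lemma:criterion} says that $r(r_1+r_2+r_3)=1$. If $-1$ acts trivially on $N_2$, then $\sum r_i\leq1$ since \eqref{eqn:euler} is nonnegative. So $r=1$ and $G'$ acts trivially on $N'$.

Otherwise $-1$ acts as $-1$ on both factors. Neither has invariants, so $\sum r_i\leq2$ and $r\leq1/2$, and both must be equalities. Let $j\geq2$ be least such that $\Delta(2^j)$ acts trivially on $N_2$. The group $\Delta(2^{j-1})/\Delta(2^j)$ is central in $\Delta(2)/\Delta(2^j)$ and is generated by the $u_i^{2^{j-2}}$. So one $r_i$ is $0$ and the other two are $1$. That is, $N_2$ is a character of $\Delta(2)/\Delta(4)$ that is $-1$ on exactly one $u_i$. Next, $N'=N'^u\oplus RN'^u$. Writing $-R^2x=\alpha x+R\beta x$ for $x\in N'^u$, the relation $R^3=1$ gives $\alpha=\beta^2$ and $\beta^3=1$. So $\SL_2(\Z)$ acts on $N'$ through a rank $2$ representation over $\Z_\ell[\beta]/(\beta^3-1)$. At $\beta=1$ this is the standard representation. On the other factor $u^3=1$, so it has level $3$.

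Write $f=f^++f^-$ with $f^+$ even and $f^-$ odd in $v$. On each slice, $f^+$ is a function of $U$ plus a function of $v$ of the form in Lemma \ref{lemma:admissible}. Any $v$ and $v'$ share a slice, and $(u^2,1)$ is a transvection $T_{a+b}$ as in Lemma \ref{lemma:connect}. By that lemma, $f^+(\cdot,v)-f^+(\cdot,v')$ is constant. So $f^+=f_2+f'$.

The same lemma shows that $f^-(\cdot,v)$ has level $2$. It changes sign when a triple is replaced by its complement, and such functions form the sum of the Specht modules of shapes $(5,1)$ and $(3,3)$. The $(u_i,1)$ act as three disjoint transpositions, and our description of $N_2$ shows that the alternating sum of $f^-(\cdot,v)$ over each slice vanishes. These sums are the polytabloids of shape $(3,3)$. Hence $f^-=\sum\epsilon_i(U)k_i(v)$, where on each slice $k_i$ is a linear form plus a function of level $3$. As in Step 1 of \S\ref{section:admissible}, we get $k_i=\lambda_i+g_i$ with $\lambda_i$ linear on each slice. Subtract the linear form agreeing with $\lambda_i$ on $e_1,\dots,e_5$. The result vanishes at $e_1$ and on $e_1^\perp$, hence on every slice through $e_1$, and hence everywhere.
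\end{proof}

\begin{lemma}\label{lemma:large}
Let $\ell\geq5$ and let $\ell^k$ exactly divide $L$, with $k\geq1$. Set $d=\gcd(L,12)$. Then
$$\Ab(L)\otimes\Z_\ell\cong\Big((\Ab(d)\otimes\Z_\ell)\times_{\Z_\ell/5}\Lambda_{\Gamma(L)}\Big)\oplus(\Z/\ell^k)^{r},$$
where $r=10$ if $L$ is odd and $r=35$ if $L$ is even.
\end{lemma}
\begin{proof}
The map to $\Z_\ell/5$ is induced by $\tr\circ\kappa$, which is a homomorphism on all of $\Mod$. The reduced Burau representation of $B_5$ is a projective representation of $\Mod_W$ that equals $H$ at $q=1$. In it, $T$ acts as $q^6$ on one plane and as $1$ on a complementary plane. Differentiating as in Lemma \ref{lemma:johnson}, with $W$ the $i$th point, gives a crossed homomorphism $\Mod_W\to V_{\Z_\ell}$ taking a separating twist to $\epsilon_iv$. For $L$ even, five of these give a homomorphism from $\Mod(L)$ to $E=(V/\ell^k)^5$. For $L$ odd, set $E=0$. We obtain a map
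$$\Psi:\Ab(L)\otimes\Z_\ell\to\Big((\Ab(d)\otimes\Z_\ell)\times_{\Z_\ell/5}\Lambda_{\Gamma(L)}\Big)\oplus E\oplus\SpLie_4(\Z/\ell^k).$$

Suppose that characters of $\Ab(d)$, of $\Lambda_{\Gamma(L)}$, and of $E$ have twist functions summing to $0$. Their dependence on the splitting modulo $\ell^k$ shows that the third character is $0$ and that the second factors through $\tr$. So $K(L)\otimes\Z_\ell$ maps onto the first two summands, and $\Psi$ is onto.

For injectivity, we must show that every character $\chi$ factors through $\Psi$. Let $L_6$ be the largest divisor of $L$ of the form $2^a3^b$. By Theorem \ref{theorem:glue} and Lemma \ref{lemma:even}, after subtracting characters of $\Lambda_{\Gamma(L)}$, of $E$, and (if $3\mid L$) of $\Ab(3)$, we may assume that the twist function is constant if $L$ is odd and is $f_2+\sum\epsilon_ig_i$ if $L$ is even.

In the even case, let $e$ be averaging over the $2$-subgroup $\Gamma(2)/\Gamma(2^a)\times\cD$ of $\Sp_4(\Z/L_6)$, omitting $\cD$ if $3\nmid L$. This subgroup commutes with $Q=\Gamma(L_6)/\Gamma(L)$ and acts trivially on $\Hom(\Gamma(L),\A)$ and $\HH^2(Q;\A)$. Set $\chi'=(1-e)\chi$. For $\gamma\in Q$, the difference $\gamma\chi'-\chi'$ lies in the first of these groups and is killed by $e$, so it is $0$. For the same reason, the obstruction to extending $\chi'$ to $\Mod(L_6)$ vanishes. By Theorem \ref{theorem:primeto}, it extends to $\Mod(d)$. The twist function of $e\chi$ has level $2$, since the $g_i$ have $\cD$-average $0$. The group $\Mod(2)$ is a central extension by $\Z/2$ of the pure mapping class group of a $6$-punctured sphere. So $\Ab(2)\otimes\Z_\ell\cong\Z_\ell^9$, and the only relation among the ten $s_U$ is that their sum is $0$. Subtracting a character of $\Mod(2)$, we again reach a constant twist function.

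By Lemma \ref{lemma:constant} this constant comes from a character of $\Mod$. What remains is a character of $\Gamma(L)$, which factors through $\Psi$.
\end{proof}

\begin{lemma}\label{lemma:base}
For $\ell\geq5$ and $d=2,4,6,12$, the module $\Ab(d)\otimes\Z_\ell$ is free of rank $9,54,108,153$, respectively.
\end{lemma}
\begin{proof}
We just treated $d=2$. The case $d=4$ is due to Kordek--Margalit \cite[Theorem 1.1 and the remark after it]{KM}: the level $4$ subgroup of $B_5$, which is $\Mod(4)\times\Z$, has abelianization of rank $55$ with no odd torsion.

Let $d\in\{6,12\}$, and let $X_m$ denote the character group of $\Mod(m)$. By Lemma \ref{lemma:sp}, an element of $X_d$ is determined by its twist function. The Specht module $M$ of shape $(5,1)$ has dimension $5$, so it forms a block of $\Z_\ell[\fS_6]$. Let $e$ be the corresponding central idempotent, acting on $X_d$ after averaging over $\Gamma(6)/\Gamma(d)$. In the notation of Lemma \ref{lemma:even}, it takes $f$ to $f^-$.

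An element of $(1-e)X_d$ is the sum of an element of $X_3$ and an $\Sp_4(\F_3)$-invariant character. So $(1-e)X_d=X_3+X_{d/3}$, and the two divisible groups on the right have finite intersection. Next, $eX_d=eX_6\cong M\otimes X'$, where $X'=(eX_6)^{\fS_5}$. By \eqref{eqn:39} we have $X_6^{\fS_5}\cong\A^{39}$, and $X'$ is a direct summand of this. Its complement $(X_3+X_2)^{\fS_5}$ has corank $24$, since $\fS_5$ is transitive on the ten $s_U$ of level $2$. Hence $X'\cong\A^{15}$. So $X_d$ is divisible, and its corank exceeds that of $X_{d/3}$ by $24+75$.
\end{proof}

\begin{lemma}\label{lemma:boundary}
If $\ell$ or $L$ is odd, then $\HH_1(\Mod_{2,1}(L);\Z_\ell)\cong(\Ab(L)\oplus H/L)\otimes\Z_\ell$.
\end{lemma}
\begin{proof}
The kernel of $\Mod_{2,1}(L)\to\Mod(L)$ is the fundamental group of the unit tangent bundle $U\Sigma_2$, whose abelianization is an extension of $H$ by $\Z/2$. We get an exact sequence
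$$\HH_1(U\Sigma_2;\Z_\ell)_{\Mod(L)}\longrightarrow\HH_1(\Mod_{2,1}(L);\Z_\ell)\longrightarrow\Ab(L)\otimes\Z_\ell\longrightarrow0.$$
If $\ell=2$, then $\Mod(L)$ maps onto $\Sp_4(\F_2)$. It therefore fixes no spin structure and no nonzero class in $\HH^1(\Sigma_2;\F_2)$, so it fixes no nonzero class in $\HH^1(U\Sigma_2;\F_2)$. The first term thus vanishes. If $\ell$ is odd, the first term is $H/L\otimes\Z_\ell$. Morita \cite{Morita} constructed a crossed homomorphism $\Mod_{2,1}\to H$ whose restriction to $\pi_1(U\Sigma_2)$ is $\pm2$ times the projection. Its reduction modulo $L$ splits off this term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:odd}]
By Lemma \ref{lemma:boundary}, it is enough to compute $\Ab(L)\otimes\Z_\ell$ for each $\ell$. If $\ell\nmid L$, then Theorem \ref{theorem:primeto} reduces us to $\Ab(1)=\Z/10$ or $\Ab(3)=\Z^{24}$. So let $\ell^k$ exactly divide $L$, with $k\geq1$.

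Assume that $\ell\geq5$, and apply Lemma \ref{lemma:large}. If $3\nmid L$, the fiber product there is $\Lambda/\ell^k\Lambda_0\cong(\Z/\ell^k)^{13}\oplus\Z_\ell/5\ell^k$. If $3\mid L$, it is an extension of $\Z_\ell^{24}$ by $\Lambda_0/\ell^k\Lambda_0\cong(\Z/\ell^k)^{14}$. Both agree with the theorem.

Assume that $\ell=3$ and $k=1$. By Steps 1, 2, and 4 of \S\ref{section:admissible}, every twist function lies in $\A+\cF$, and by Theorem \ref{theorem:three} and Lemma \ref{lemma:constant} it lies in $\cF$. The characters of $\Gamma(L)$ are those of $\Gamma(3)$. So $\Ab(L)\otimes\Z_3\cong\Ab(3)\otimes\Z_3\cong\Z_3^{24}$.

Finally, assume that $\ell=3$ and $k\geq2$. Since $\Gamma(L)<\Gamma(9)$, the image of $\Ab(L)\otimes\Z_3$ in $\Ab(3)\otimes\Z_3$ is $K=K(3)\otimes\Z_3\cong\Z_3^{24}$. Using $\kappa$ and $\eta$, we get a map
$$\Psi:\Ab(L)\otimes\Z_3\longrightarrow\big(K\times_{\Lambda/3}\Lambda/3^k\big)\oplus\Z/3\oplus\SpLie_4(\Z/3^k).$$
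Let $f_\eta$ be the twist function of $\eta$. By Theorems \ref{theorem:glue} and \ref{theorem:nine}, each twist function is $g+Q+nf_\eta+c$ with $g\in\cF$, with $Q$ harmonic of level $3^k$, and with $c$ constant. The first three terms extend, so $c=0$ by Lemma \ref{lemma:constant}. Thus every character factors through $\Psi$, and $\Psi$ is injective. If $g+Q+nf_\eta=0$, then $3\mid n$ and $Q=-g$ has level $3$, so $Q$ is a character of $\Lambda/3$. Thus $K(L)\otimes\Z_3$ maps onto the first two summands, and $\Psi$ is onto. The fiber product is an extension of $K$ by $3\Lambda/3^k\Lambda$, so
$$\Ab(L)\otimes\Z_3\cong\Z_3^{24}\oplus(\Z/3^{k-1})^{14}\oplus\Z/3\oplus(\Z/3^k)^{10},$$
as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:even}]
Let $\ell\geq5$, and let $\ell^k$ exactly divide $L$. By Lemma \ref{lemma:base}, we have $\Ab(\gcd(L,12))\otimes\Z_\ell\cong\Z_\ell^b$. Theorem \ref{theorem:primeto} (for $k=0$) and Lemma \ref{lemma:large} (for $k\geq1$) then give $\Ab(L)\otimes\Z_\ell\cong\Z_\ell^b\oplus(\Z/\ell^k)^{14+35}$. The case $n=1$ follows from Lemma \ref{lemma:boundary}.
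\end{proof}

\end{document}
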